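\documentclass[11pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\DD}{\mathbb D}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\AdS}{\mathrm{AdS}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\cV}{\mathcal V}
\newcommand{\cC}{\mathcal C}
\newcommand{\cK}{\mathcal K}
\newcommand{\cT}{\mathcal T}
\title{Veering triangulations, geometric transitions, and tachyons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study real solutions of Thurston's gluing equations for the veering triangulation of an arbitrary pseudo-Anosov mapping torus. For the solutions modeled on an invariant foliation, we determine exactly which lengths of the puncture curves occur: the only obstruction is homological. This extends work of Danciger on once-punctured torus bundles. It follows that every pseudo-Anosov mapping torus carries a transition from hyperbolic to anti de Sitter (AdS) cone structures, and carries AdS structures with tachyons of any prescribed negative masses. The smoothness, positivity and uniqueness known for the once-punctured torus all fail in general. In particular, there are closed AdS manifolds with tachyons along a hyperbolic link that can be deformed with all masses fixed.
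\end{abstract}

\section{Introduction}

Thurston's gluing equations describe hyperbolic structures on an ideally triangulated three-manifold through the shapes of its tetrahedra. A real solution flattens every tetrahedron and describes a transversely hyperbolic foliation instead. Danciger \cite{D2} found that such solutions join hyperbolic geometry to AdS geometry. His main theorem concerns the monodromy triangulation of a once-punctured torus bundle. It exhibits two components of real solutions, each a smooth curve parameterized by the length of the puncture curve, along which all shapes increase together. From these curves he obtained transitions from hyperbolic to AdS structures, and AdS structures with one tachyon of any negative mass.

That proof depends on the special form of the equations for the punctured torus. Here we decide what remains true for an arbitrary pseudo-Anosov map. We view a real solution as a Lorentzian metric of constant curvature on the fiber for which the monodromy is an isometry, and we find such metrics by a nonlinear version of the principle of maximal entropy.

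\subsection{Real solutions}

Throughout, $\phi$ is an orientation preserving pseudo-Anosov (or linear Anosov) map of a closed oriented surface $S$. It stretches the horizontal foliation and contracts the vertical one. Let $P$ be a non-empty finite invariant set containing all singularities; one-prong singularities are allowed. Let $N$ and $M$ be the mapping tori of $\phi$ on $S$ and on $S^\circ=S\setminus P$. Then $N\setminus M$ consists of closed orbits $\Sigma_1,\dots,\Sigma_k$ of the suspension flow. Let $n_i$ be the number of prongs at $\Sigma_i$, and let $\epsilon_i$ be a loop in the fiber around $\Sigma_i$.

The tetrahedra of the veering triangulation $\cT$ of $M$ correspond to the maximal rectangles of the flat structure of $\phi$ \cite{Ag,Gu}. Label the vertices of each one $p_1,\dots,p_4$ from left to right. Let $\cV$ be the set of real solutions of Thurston's equations whose negative shape parameters lie on the edges $p_1p_3$ and $p_2p_4$. For the once-punctured torus these are the solutions with one of the two sign patterns studied in \cite{D2}; the other pattern comes from exchanging the foliations. Let
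$$\ell:\cV\to\RR^k$$
record the signed lengths of the puncture curves $\epsilon_i$. The sign is fixed in Section~\ref{s:real}.

Let $\cK\subset H_1(N;\RR)$ be the relative interior of the convex cone generated by the closed orbits. Its closure is dual to the fibered cone \cite{Fr1}. For $c\in\RR^k$ put $[c]=\sum c_i[\Sigma_i]$, and define
$$\cC=\{c:[c]\in\cK\},\qquad \cC_0=\{c:[c]=0\}.$$
The cone $\cC$ is open, and it contains every $c$ with positive entries (Lemma~\ref{l:positive}).

\begin{Theorem}\label{t:main}
For every $\phi$ and $P$,
$$\ell(\cV)=\cC\cup\cC_0\cup(-\cC),$$
and a single connected component of $\cV$ already has this image. The map $\ell$ is proper over $\cC\cup(-\cC)$. If $c\in\cC$ and $t\ne0$ is small, then $\ell^{-1}(tc)$ is one point, near which $\cV$ is an analytic $k$-manifold with $\ell$ as a coordinate.
\end{Theorem}

For example, $\ell$ is onto $\RR^k$ whenever $b_1(N)=1$, and so for torus bundles with any number of punctures. The remaining conclusions of Danciger's theorem do not generalize.

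\begin{Theorem}\label{t:fail}
\emph{(a)} There is a twice-punctured torus bundle for which $\cV$ is singular, and for which some points of $\cV$ are not limits of positively oriented solutions over the complex or the pseudo-complex numbers.

\emph{(b)} There are punctured torus bundles for which $\ell$ has fibers of arbitrarily large dimension.
\end{Theorem}

\subsection{Geometric transitions}

Although the triangulation cannot always be used to regenerate a real solution, transitions always exist. Let $\tau$ be the pseudo-complex unit, $\tau^2=1$. A \emph{tachyon of angle $n\pi$ and mass $m$} is a singularity along a spacelike geodesic whose meridian turns through $n\pi$, fixes the geodesic pointwise, and acts on the normal plane $\RR+\RR\tau$ by $(-1)^ne^{\tau m}$. For $n=2$ this is a tachyon as in \cite{BBS,D2}, with the sign convention of \cite{D2}.

\begin{Theorem}\label{t:transition}
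For every $c\in\cC$ there are $r_0>0$ and a continuous family $\mathscr P_{r,q}$ of real projective structures on $N$, singular along the $\Sigma_i$, for $0\le r\le r_0$ and $-1\le q\le1$. The structure $\mathscr P_{0,q}$ is a singular Sol structure independent of $q$. For $r>0$, the structure $\mathscr P_{r,q}$ is conjugate to
\begin{itemize}\itemsep0em
\item a hyperbolic cone structure with cone angles $n_i\pi-r^2|q|^{1/2}c_i$, if $q<0$;
\item a half-pipe structure, if $q=0$;
\item an AdS structure with tachyons of angles $n_i\pi$ and masses $-r^2q^{1/2}c_i$, if $q>0$.
\end{itemize}
\end{Theorem}

Heusener, Porti and Su\'arez \cite{HPS} regenerated hyperbolic structures from Sol for the once-punctured torus. Kozai \cite{Ko} did so when the foliations are orientable and $b_1(N)=1$. Theorem~\ref{t:transition} needs neither hypothesis. Its Sol structure is the usual one when $b_1(N)=1$, and in general depends on the ray of $[c]$.

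\subsection{AdS structures with tachyons}

On the AdS side no smallness is needed.

\begin{Theorem}\label{t:ads}
For every $c\in\cC$, the manifold $N$ has an AdS structure with a tachyon of angle $n_i\pi$ and mass $-c_i$ along each $\Sigma_i$. In particular, the masses can be arbitrary negative numbers.
\end{Theorem}

Danciger's examples suggested that closed AdS manifolds with tachyons might be rigid relative to the masses, at least when the complement of the singular locus is atoroidal. See Questions 9.2 and 9.3 of \cite{BBD}. This is not so.

\begin{Theorem}\label{t:flex}
For each $g\ge3$ there are a torus bundle $N$ and a link of $4g+4$ components in $N$, with hyperbolic complement, such that $N$ has a continuous $(4g-8)$-parameter family of pairwise non-isotopic AdS structures with tachyons along the link. All tachyons have angle $2\pi$ and negative mass, and the masses are constant in the family.
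\end{Theorem}

We do not treat non-fibered veering triangulations. We construct hyperbolic structures only for small angle defects, and we do not claim that $\cT$ is geometric in them. The range in Theorem~\ref{t:main} is exact, but we do not claim that Theorem~\ref{t:ads} lists all possible masses.

\subsection{Some related literature}

Singular de Sitter metrics on the torus were studied by Mion-Mouton \cite{MM}, who proved existence and uniqueness for one singularity and prescribed minimal lightlike foliations. The metrics below are of this kind, in any genus, and our homological condition refines his Gauss--Bonnet formula. On the torus, closely related objects arise in the renormalization of circle maps with breaks \cite{GK}. The recent hyperbolicity theorem for several small breaks \cite{GGY} is close in spirit to the last sentence of Theorem~\ref{t:main}.

Our flat structures with zero angles are essentially the twisted transverse measures of McMullen \cite{Mc}. Entropy maximization in a homology class and linking of invariant measures are familiar in hyperbolic dynamics; see \cite{CS}. The projective structure that a Birkhoff section inherits from a hyperbolic surface goes back to Ghys \cite{Gh}. The algebras used for transitions, and the idea of assembling an AdS structure from two real solutions, are from \cite{D1,D2}.

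\bigskip
{\noindent\bf Organization of the paper.}
Section~\ref{s:model} defines invariant Lorentzian structures on the fiber, and Section~\ref{s:construct} constructs them. Section~\ref{s:real} relates them to the gluing equations and proves Theorem~\ref{t:main}. Sections~\ref{s:transition} and~\ref{s:ads} prove Theorems~\ref{t:transition} and~\ref{t:ads}, and do not depend on Section~\ref{s:real}. Section~\ref{s:torus} gives the examples for Theorems~\ref{t:fail} and~\ref{t:flex}.

\section{The model space $\DD_t$}\label{s:model}

For $t\in\RR$, let $G_t$ be the group of quadruples $(\alpha_1,\beta_1,\beta_2,\alpha_2)$ with $\alpha_1\alpha_2\neq t\beta_1\beta_2$, up to scale, multiplied as the matrices $g$ below. The multiplication law is polynomial in $t$, so it makes sense at $t=0$. The group acts by
\begin{equation}\label{e:action}
g=\begin{pmatrix}\alpha_1&\beta_1\\ t\beta_2&\alpha_2\end{pmatrix}:\quad
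(x,y)\longmapsto\left(\frac{\alpha_1x+\beta_1}{t\beta_2x+\alpha_2},\ \frac{\alpha_2y-\beta_2}{\alpha_1-t\beta_1y}\right)
\end{equation}
on a space $\DD_t$. Here $\DD_0=\RR^2$, and for $t\ne0$ we let $\DD_t=\{(x,y)\in\RP^1\times\RP^1: x\neq-1/(ty)\}$. In the coordinates $(x,-1/(ty))$ the latter is the de Sitter plane of pairs of distinct points of $\RP^1$, with the diagonal action of $\PGL(2,\RR)$. The action is transitive, and the stabilizer of the origin consists of the maps $(x,y)\mapsto(\lambda x,y/\lambda)$.

Write $g'$ for the derivative of $g$ in the variable $x$. The forms
$$\omega=\frac{2\,dx\wedge dy}{(1+txy)^2},\qquad a=-\frac{2ty\,dx}{1+txy}$$
satisfy, by direct calculation,
\begin{equation}\label{e:forms}
g^*\omega=\omega,\qquad da=t\omega,\qquad g^*a=a-d\log|g'|.
\end{equation}
A rectangle in $\DD_t$ is a product of two closed intervals. Moving a corner to the origin shows that a rectangle of area $m$ is congruent to
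$$D(m)=[0,1]\times[0,(e^{tm/2}-1)/t],$$
where the height is $m/2$ if $t=0$. On $D(m)$ the density of $\omega$ varies by a factor of at most $e^{|t|m}$, and $\int|a|\le|t|m$ along each horizontal segment.

\bigskip
{\noindent\bf Invariant structures.}
Let $\widetilde S$ be the universal cover of $S^\circ$, and let $\widehat S=\widetilde S\cup\widetilde P$ be its flat metric completion. Orient the two foliations of $\widetilde S$ compatibly with the orientation of $S$. The group $\Gamma=\pi_1M$ acts on $\widehat S$ by the lifts of the powers of $\phi$. A \emph{rectangle} in $\widehat S$ is a closed flat rectangle, with sides along leaves and no point of $\widetilde P$ in its interior. A \emph{separatrix} is a leaf issuing from a point of $P$ or $\widetilde P$.

\begin{Definition}
A \emph{$t$-structure} is a map $f:\widehat S\to\DD_t$, equivariant under a representation $\rho:\Gamma\to G_t$, whose restriction to each rectangle is a product of two continuous strictly increasing maps. We identify $f$ with $g\circ f$ for $g\in G_t$ of positive determinant.
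\end{Definition}

Such an $f$ maps each rectangle homeomorphically onto a rectangle of $\DD_t$. Pulling back $\omega$ gives a $\phi$-invariant area measure on $S$. Its asymptotic cycle in $H_1(N;\RR)$ is the \emph{class} of the structure.

For $p\in\widetilde P$, let $\epsilon_p\in\pi_1S^\circ$ be the deck transformation that turns once counterclockwise about $p$. If we arrange $f(p)=(0,0)$, then
$$\rho(\epsilon_p)(x,y)=\pm(e^{-c_p}x,\ e^{c_p}y).$$
The number $c_p$ depends only on the orbit $\Sigma_i$ under $p$. We call the resulting $c\in\RR^k$ the \emph{angles} of the structure.

Multiplying $y$ by $\lambda>0$ turns a $t$-structure into a $(t/\lambda)$-structure with the same angles and $\lambda$ times the area. The flat structure of $\phi$ is a $0$-structure with zero angles.

\section{Construction of invariant structures}\label{s:construct}

The goal of this section is the following statement, on which the rest of the paper depends.

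\begin{Theorem}\label{t:exist}
A $t$-structure with angles $c$ and class $\theta$ exists if and only if $\theta\in\cK$ and $t\theta=[c]$.
\end{Theorem}

\subsection{Charts on a Markov partition}

Fix a Markov partition $\{R_i\}$ for $\phi$ of the usual kind \cite[Expos\'e 9]{FLP}. The union $\partial^v$ of its vertical sides consists of initial segments of all the vertical separatrices, and $\phi\partial^v\subset\partial^v$. The same holds for the horizontal sides and $\phi^{-1}$. Points of $P$ occur only as corners. We regard each $R_i$ as an abstract closed rectangle.

The transition graph has an edge $e:i\to j$ for each vertical strip $V_e\subset R_i$ that $\phi$ maps onto a horizontal strip $H_e\subset R_j$. It is strongly connected and is not a single cycle. More generally, a path $w$ of length $n$ determines strips $V_w$ and $H_w=\phi^nV_w$.

A \emph{circulation} is a real function $\nu$ on the edges whose inflow and outflow agree at each vertex $i$. Call this common value $\nu_i$. Following the flow maps the graph into $N$, so $\nu$ has a class $[\nu]\in H_1(N;\RR)$. The total mass $|\nu|=\sum\nu_e$ is the intersection number of $[\nu]$ with the fiber. Cycles of the graph and closed orbits correspond up to multiples. Hence $\cK$ is the set of classes of strictly positive circulations. Let $Z$ be the space of circulations with class zero.

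Fix $t$ and a positive circulation $\nu$. Cut $D_i=D(\nu_i)$ into vertical strips of areas $\nu_e$, arranged as the $V_e$ are in $R_i$. Cut it likewise into horizontal strips. Let $g_e\in G_t$ be the unique element taking the vertical strip of $e$ to its horizontal strip, and matching the corners as $\phi$ does. It depends analytically on $(t,\nu)$, including at $t=0$. Let $g_w$ denote the composition along a path $w$.

\begin{Lemma}\label{l:charts}
There are unique product homeomorphisms $h_i:R_i\to D_i$ with $h_j\circ\phi=g_e\circ h_i$ on each $V_e$. They pull $\omega$ back to a $\phi$-invariant measure $\hat\nu$. If $w$ starts at $i$, then on $h_i(V_w)$
\begin{equation}\label{e:distortion}
\Bigl|\log|g_w'|-\log\frac{\nu_i}{\hat\nu(V_w)}\Bigr|\le3|t||\nu|.
\end{equation}
In particular, $|g_w'|\to\infty$ uniformly with the length of $w$.
\end{Lemma}

\begin{proof}
The maps $g_e$ define strips $V^\nu_w$ and $H^\nu_w=g_wV^\nu_w$ in the $D_i$, of equal areas. Since $H^\nu_w$ has full width, each strip $V^\nu_e$ crossing it contains a definite fraction of its area. Thus $V^\nu_{we}$ takes a definite fraction of the area of $V^\nu_w$. This fraction is bounded away from $1$ whenever the last vertex of $w$ has several outgoing edges. So the areas, and hence the widths of the $V_w^\nu$ and the heights of the $H^\nu_w$, tend to zero uniformly. Matching these strips with the $V_w$ and $H_w$ defines the $h_i$.

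By \eqref{e:forms} and the bound on $\int|a|$, the function $\log|g_w'|$ oscillates by at most $2|t||\nu|$ on $V^\nu_w$. The map $g_w$ stretches the width of $V^\nu_w$ to $1$, and this width is within a factor $e^{|t||\nu|}$ of $\hat\nu(V_w)/\nu_i$. This gives \eqref{e:distortion}.
\end{proof}

The measure $\hat\nu$ gives no mass to leaves, and its asymptotic cycle is $[\nu]$. Every $t$-structure has charts of this form, with $\nu_e$ the area of $V_e$. We must decide when the charts fit together.

\subsection{The gluing obstruction}

A \emph{rectilinear path} in $M$ is made of horizontal and vertical segments in $S^\circ$, and of flow segments from a point $z$ to $\phi z$, traversed in either direction. A \emph{rectilinear $2$-chain} is a real combination of rectangles in $S$ and of bands swept out by flowing horizontal or vertical segments of $S^\circ$ once around $N$. We require its boundary to lie in $M$.

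Given $c\in\RR^k$, consider the invariant signed measure
$$\mu=\sum_{p\in P}c_p\delta_p-t\hat\nu.$$
The \emph{flux} $\mu(C)$ of a $2$-chain is the $\mu$-integral of its multiplicity in $S$; bands contribute nothing. A \emph{connection with curvature $\mu$} is an additive function $A$ on oriented rectilinear paths such that $A(\partial C)=\mu(C)$ for all $C$. No continuity is required.

Rectilinear chains compute $H_1(N;\RR)$ and represent all of $H_2(N;\RR)$. The flux of a closed $2$-chain is its intersection number with $[c]-t[\nu]$. So the linear functional $\partial C\mapsto\mu(C)$ is well defined, and then extends to a connection, if and only if
\begin{equation}\label{e:GB}
t[\nu]=[c].
\end{equation}

Assume \eqref{e:GB} and choose a connection $A$. Let $u(z)$ be its value on the flow segment starting at $z$. The bands give $\phi^*A-A=du$, where $du$ is the increment of $u$ along a path. On $R_i\setminus P$ the function $A+h_i^*a$ vanishes on closed paths, by \eqref{e:forms}. Hence
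\begin{equation}\label{e:v}
A=dv_i-h_i^*a
\end{equation}
for some function $v_i$ on $R_i\setminus P$. By \eqref{e:forms} again, for each $e:i\to j$ the quantity
\begin{equation}\label{e:Omega}
\Omega_e=v_j(\phi z)-v_i(z)+\log|g_e'(h_iz)|-u(z)
\end{equation}
is independent of $z\in V_e\setminus P$.

Choose interior points $z_i\in R_i$ and $z_e\in V_e$. Let $\sigma_e$ be a rectilinear path that goes from $z_i$ to $z_e$ in $R_i$, flows to $\phi z_e$, and goes to $z_j$ in $R_j$. For $\zeta\in Z$ choose a chain $C_\zeta$, linear in $\zeta$, with boundary $\sum\zeta_e\sigma_e$. Then \eqref{e:v} gives
\begin{equation}\label{e:OmegaZ}
\Omega(\zeta):=\sum_e\zeta_e\Omega_e=\sum_e\zeta_e\Bigl(\log|g_e'(h_iz_e)|-\int_{\sigma_e}a\Bigr)-\mu(C_\zeta),
\end{equation}
where $a$ is integrated, in the charts, over the parts of $\sigma_e$ in the fiber. So $\Omega|_Z$ does not depend on $A$ or on the $v_i$.

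We may add constants to the $v_i$, and we may add to $A$ a cocycle representing any class in $H^1(N;\RR)$. These changes alter $(\Omega_e)$ by an arbitrary edge function that annihilates $Z$. Therefore all the $\Omega_e$ can be made zero if and only if $\Omega|_Z=0$.

\begin{Proposition}\label{p:glue}
The charts $h_i$ come from a $t$-structure with angles $c$ if and only if $t[\nu]=[c]$ and $\Omega|_Z=0$. The structure is then unique. Suitably normalized, each $\rho(\gamma)$ and each $f(p)$, $p\in\widetilde P$, is given by an analytic expression in $(t,\nu)$.
\end{Proposition}

\begin{proof}
Suppose the structure exists. For each $z\in\widetilde S$ choose a norm on the $x$-direction at $f(z)$, equivariantly under $\pi_1S^\circ$. In the chart $h_i$ write this norm as $e^{v_i}|dx|$. Define $A$ in the fiber by \eqref{e:v}, and define $u$ by \eqref{e:Omega} with $\Omega_e=0$. By \eqref{e:forms}, both are independent of the chart, we have $\phi^*A-A=du$, and the curvature away from $P$ is $-t\hat\nu$.

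Now let $\Delta$ be a small rectilinear disc about $p\in P$. Lift $\partial\Delta$ to a path that starts on a separatrix, and normalize $f(p)=(0,0)$. The logarithm of the norm increases by $c_p$ along this path. Since $a$ vanishes along the axes, Stokes' theorem gives
\begin{equation}\label{e:angle}
A(\partial\Delta)=c_p-t\hat\nu(\Delta).
\end{equation}
So $A$ is a connection with curvature $\mu$, and both conditions hold.

Conversely, choose $A$ and the $v_i$ with all $\Omega_e=0$. For each lift $R\subset\widehat S$ of $R_i$, let $h_R=\pm h_i$, with the sign that makes it increasing. For $z\in R\setminus\widetilde P$, let $F_R(z)\in G_t$ be the element that takes $h_R(z)$ to the origin with derivative $e^{v_i(z)}$. To a horizontal or vertical segment from $z$ to $z'$ in $R\setminus\widetilde P$, assign
$$U=F_R(z)F_R(z')^{-1}.$$
Let $\tilde\phi$ be a lift of $\phi$. Put $\Lambda(z):(x,y)\mapsto\pm(e^{u(z)}x,e^{-u(z)}y)$, where the sign records whether $\tilde\phi$ preserves the orientations of the leaves. The equation $\Omega_e=0$ says that, for a segment in a lift of $V_e$,
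\begin{equation}\label{e:cov}
U(\tilde\phi z,\tilde\phi z')=\Lambda(z)\,U(z,z')\,\Lambda(z')^{-1}.
\end{equation}
Note that $\Lambda(z)$ does not depend on the strip used.

For an arbitrary horizontal or vertical segment $\sigma\subset\widetilde S$, cut $\sigma$ into pieces, choose a rectangle $R$ containing each piece, and multiply the values of $U$. We claim the product does not depend on the choices. Suppose $\sigma$ is vertical. By \eqref{e:cov}, any choice for $\sigma$ induces a choice for $\tilde\phi^{-n}\sigma$. The two products differ only by factors $\Lambda$ at the endpoints, which do not depend on the choice. For large $n$ the segment $\tilde\phi^{-n}\sigma$ is disjoint from the lift of $\partial^v$, because $\phi^n\partial^v$ shrinks to $P$. There is then no choice to make, apart from subdividing. This proves the claim for vertical segments. For horizontal ones use $\tilde\phi^{n}$.

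The product of the $U$'s around a rectangle of $\widetilde S$ is trivial, as one sees by subdividing it into pieces that each lie in one $R$. Hence $U(z,z')$ is defined for all $z,z'\in\widetilde S$. Fix $z_0$ and set
$$f(z)=U(z_0,z)(0,0).$$
On each $R$, the map $f$ is $h_R$ followed by an element of $G_t$ of positive determinant. It therefore extends to $\widetilde P$, and it is increasing in both variables on every rectangle. By \eqref{e:cov} it is equivariant under every lift of $\phi$, and these lifts generate $\Gamma$. So $f$ is a $t$-structure. The norms $e^{v_i}|dx|$ agree on overlaps, since each is the pullback of $|dx|$ at the origin by $U(z_0,z)^{-1}$. Their connection is $A$, so \eqref{e:angle} shows that the angles are $c$.

Finally, a short piece of the common side of two rectangles is carried into the interior of one rectangle by some power of $\phi$. So in any structure with these charts, the transition map between the two rectangles is a fixed word in the $g_e^{\pm1}$ and $-\mathrm{id}$. This gives uniqueness and analyticity.
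\end{proof}

\subsection{Solving the equations}

Write $i(e)$ for the initial vertex of $e$. The \emph{entropy} of a positive circulation, and its derivative, are
$$E(\nu)=\sum_e\nu_e\log\frac{\nu_{i(e)}}{\nu_e},\qquad dE_\nu(\zeta)=\sum_e\zeta_e\log\frac{\nu_{i(e)}}{\nu_e}.$$

\begin{Lemma}\label{l:entropy}
The map $\nu\mapsto([\nu],dE_\nu|_Z)$ is an analytic diffeomorphism from the positive circulations onto $\cK\times Z^*$.
\end{Lemma}

\begin{proof}
The positive circulations of class $\theta\in\cK$ form a bounded, relatively open polytope parallel to $Z$. The Hessian of $E$ is $\sum_i\zeta_i^2/\nu_i-\sum_e\zeta_e^2/\nu_e$. By Cauchy--Schwarz it is non-positive, and it vanishes only if $\zeta_e/\nu_e$ is a function of $i(e)$. The value of this function at a vertex is then a weighted average of its values at the preceding vertices, so it is constant. If $\zeta\in Z$ has this form, then $\zeta=0$, because its total mass is zero. Thus the Hessian is negative definite on $Z$.

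It remains to show that $E$ plus any linear function has its maximum in the open polytope. Let $\nu^0$ be a boundary point. By strong connectivity some edge has $\nu^0_e=0<\nu^0_{i(e)}$. Move a distance $s$ from $\nu^0$ toward an interior point. The terms of $E$ at the vertex $i(e)$ gain at least a positive multiple of $s\log(1/s)$. The terms at each other vertex form a concave function, so they lose at most $O(s)$. Hence $\nu^0$ is not a maximum.
\end{proof}

Let $\Psi$ be the inverse diffeomorphism. Use \eqref{e:OmegaZ} to write
$$\Omega|_Z=dE_\nu|_Z+b(t,c,\nu).$$
Since separatrices are dense, we may take all the segments in the $\sigma_e$ and the $\partial$-edges of the pieces of $C_\zeta$ to lie on separatrices. Inside $R_i$, a separatrix runs along a side of some $V_w$ or $H_w$, so its coordinate in the chart $h_i$ is analytic in $(t,\nu)$. Thus $b$ is analytic. By \eqref{e:distortion} and \eqref{e:OmegaZ},
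\begin{equation}\label{e:bound}
\|b(t,c,\nu)\|\le K\,(|c|+|t||\nu|),
\end{equation}
where $K$ depends only on the partition and the chosen chains. Moreover $b(0,c,\nu)$ does not depend on $\nu$. By Proposition~\ref{p:glue}, when $t\theta=[c]$ the $t$-structures with angles $c$ and class $\theta$ are exactly the solutions of
\begin{equation}\label{e:fixed}
\nu=\Psi\bigl(\theta,-b(t,c,\nu)\bigr).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{t:exist}]
Necessity is contained in Proposition~\ref{p:glue}. For sufficiency, note that $|\nu|$ is determined by $\theta$. By \eqref{e:bound}, the right side of \eqref{e:fixed} maps the open polytope of class $\theta$ into a compact subset. Apply Brouwer's theorem to the convex hull of that subset.
\end{proof}

We record some further consequences of \eqref{e:fixed}. Structures are topologized by $(t,c,\nu)$.

\begin{Proposition}\label{p:family}\hfill
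\begin{enumerate}\itemsep0em
\item[(a)] There is exactly one $0$-structure for each $(c,\theta)\in\cC_0\times\cK$, and it varies continuously.
\item[(b)] For $c\in\cC$ and $T>0$, there is a connected set of $t$-structures with class $[c]$ and angles $tc$ on which $t$ takes every value in $[-T,T]$.
\item[(c)] The structures with $(t,c,\theta)$ in a compact subset of $\RR\times\RR^k\times\cK$ form a compact set.
\item[(d)] For $c$ in a compact subset of $\cC$ and $|t|$ small, there is exactly one $t$-structure with class $[c]$ and angles $tc$. It depends analytically on $(t,c)$.
\end{enumerate}
\end{Proposition}

\begin{proof}
In (a), the right side of \eqref{e:fixed} is independent of $\nu$. Part (b) is Browder's theorem \cite{Br}: a continuous family of self-maps of a compact convex set, indexed by an interval, has a connected set of fixed points projecting onto the interval. Part (c) follows from \eqref{e:bound}. In (d), the function $b(t,tc,\nu)$ is analytic and vanishes at $t=0$, so its $\nu$-derivative is $O(t)$ on compact sets. The map in \eqref{e:fixed} is therefore a contraction of a compact convex set containing its image, and the implicit function theorem applies.
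\end{proof}

\begin{Lemma}\label{l:positive}
If all $c_i>0$, then $c\in\cC$.
\end{Lemma}

\begin{proof}
The closure of $\cK$ is a rational polyhedral cone containing each $[\Sigma_i]$. If $[c]\notin\cK$, some non-zero integral class $\chi\in H^1(N)$ is non-negative on all closed orbits and vanishes on $[c]$. It then vanishes on each $\Sigma_i$. Let $\chi_0$ be the class of the fibration. For every $j>0$, the class $j\chi+\chi_0$ is dual to a cross-section of the flow \cite{Fr1}. By the Poincar\'e--Hopf formula, the part of this section in $M$ has Euler characteristic $-\frac12\sum n_i\chi_0(\Sigma_i)$, which is independent of $j$. So $\chi|_M$ has Thurston norm zero. As $M$ is hyperbolic, $\chi|_M=0$ by \cite{Th}. Hence $\chi=0$, a contradiction.
\end{proof}

\section{The real deformation variety}\label{s:real}

We use the following description of $\cT$ from \cite{Ag,Gu}. Its lifted edges are saddle connections in $\widehat S$, and it is layered by a $\Gamma$-invariant sequence of triangulations of $\widehat S$. Passing upward through a tetrahedron replaces its \emph{wide diagonal} $p_1p_4$ by $p_2p_3$. Each edge is the wide diagonal of exactly one tetrahedron, and every rectangle lies in a maximal one.

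Developing the tetrahedra identifies a point of $\cV$ with a pair $(\rho,\xi)$, up to conjugacy. Here $\rho:\Gamma\to\PGL(2,\RR)$ is a representation and $\xi:\widetilde P\to\RP^1$ is an equivariant map such that, for each tetrahedron, $\xi(p_1),\dots,\xi(p_4)$ are distinct and in cyclic order. Around an edge $e$, exactly two faces have $e$ as their widest side, and they are adjacent. So exactly two shapes at $e$ are negative, which is the $2\pi$ angle condition of \cite{D2}.

For $p$ over $\Sigma_i$, we define $\ell_i$ by requiring the derivative of $\rho(\epsilon_p)$ at $\xi(p)$ to be $\pm e^{-\ell_i}$. The first coordinate of a $t$-structure with angles $c$, restricted to $\widetilde P$, gives a point of $\cV$ with $\ell=c$. The converse is the main step of this section.

\begin{Proposition}\label{p:converse}
A point of $\cV$ either comes from a $t$-structure with $t\ne0$, or satisfies $\ell\in\cC_0$.
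\end{Proposition}

\begin{proof}
Since $\widetilde\cT$ is connected through its faces, we may assume that the vertices of every face, read from left to right, are positively ordered by $\xi$. To an edge $e=pq$, with $p$ on the left, assign the positive arc $I_e$ from $\xi(p)$ to $\xi(q)$. The arc of the widest side of a face is the union of the other two arcs.

\smallskip
\emph{Step 1: peripheral holonomy.}
Suppose $\gamma\in\Gamma$ fixes $p\in\widetilde P$ and its separatrices, and contracts horizontal lengths. We claim that $\rho(\gamma)$ is hyperbolic with attracting fixed point $\xi(p)$.

Fix a vertical separatrix at $p$. Each layer has one triangle containing its initial segment, and $p$ is the middle vertex of that triangle. A diagonal exchange either leaves this triangle alone, or replaces it by one whose widest side has a strictly smaller arc. Since $\gamma$ moves layers upward, $\rho(\gamma)$ maps such an arc properly into itself, fixing the interior point $\xi(p)$. The claim follows.

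\smallskip
\emph{Step 2: the first coordinate.}
The tetrahedron with wide diagonal $e$ divides $I_e$ into the arcs of $p_1p_2$, $p_2p_3$ and $p_3p_4$. Iterate this subdivision. We claim that every nested sequence $I_{e_0}\supset I_{e_1}\supset\cdots$ shrinks to a point.

Suppose first that $I_{e_{n+2}}$ lies in the interior of $I_{e_n}$ for infinitely many $n$. There are finitely many such configurations modulo $\Gamma$, so each contracts the Hilbert metric by a definite factor, and the claim holds. Otherwise the $e_n$ eventually share an endpoint $p$. By finiteness $e_{n+j}=\gamma e_n$ for all large $n$, for some $j$ and some $\gamma$ as in Step 1. The arcs then shrink to $\xi(p)$.

The horizontal projections of the $e_n$ in the flat structure also shrink, because the widths of edges lie in finitely many geometric progressions. Matching the subdivisions gives a homeomorphism $\psi_e$ from the horizontal projection of $e$ onto $I_e$.

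For each face, the map of the widest side restricts to the maps of the other two sides. Indeed, consider the tetrahedron above the face. By construction, this assertion for $p_1p_2p_4$ reduces to the assertion for the narrower face $p_2p_3p_4$. Likewise $p_1p_3p_4$ reduces to $p_1p_2p_3$. Repeating confines any discrepancy to a single point, so by continuity there is none.

The $\psi_e$ therefore define a map $f^+:\widehat S\to\RP^1$ on the triangles of any layer. It is independent of the layer, so it is equivariant. It extends $\xi$. On each rectangle it is an increasing embedding of the horizontal coordinate.

\smallskip
\emph{Step 3: expansion.}
Normalize $f^+$ on each Markov rectangle $R_i$ to have image $[0,1]$. Then $\phi$ acts on $V_e$ by a M\"obius map, which we again call $g_e$. These maps send the endpoints of the intervals $[0,1]$ to endpoints. A periodic endpoint represents a side containing a point of $P$, so it is repelling by Step 1. We can therefore enlarge each $[0,1]$ slightly, at both ends, to an interval $J_i$ such that
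$$g_e^{-1}(J_j)\subset\operatorname{int}J_i\qquad\text{for all }e:i\to j.$$
We may also arrange that $g_e^{-1}(J_j)$ contains an endpoint of $[0,1]$ only if $f^+(V_e)$ does.

The maps $g_e^{-1}$ uniformly contract the Hilbert metrics of the $J_i$. So the $g_e$ form an expanding Markov map with bounded distortion. Its Gibbs measure for $-\log|g_e'|$ gives an ergodic $\phi$-invariant measure $m$, with $m(V_w)$ uniformly comparable to the length $|f^+(V_w)|$ \cite{Bo}.

\smallskip
\emph{Step 4: the second coordinate.}
Let $J_i^*$ be the closure of $\RP^1\setminus J_i$. A point $z\in R_j$ has a backward itinerary. As $w:i\to j$ runs through its terminal segments, the arcs $g_w(J_i^*)$ are nested and shrink to a point $f^-(z)\in J_j^*$.

This point is the limit of $f^+$ along any infinite horizontal ray from $z$. To see this, note that the intervals $g_w[0,1]$ are the images under $f^+$ of increasing segments of the leaf of $z$. On the side of an infinite ray, their endpoints advance infinitely often and exhaust the ray. Otherwise some point of the ray would have its whole backward orbit in $\partial^v$, and so would lie in $P$. Each time the endpoint advances, it enters the previous arc $g_w(J_i^*)$, by our choice of the $J_i$.

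There are no horizontal saddle connections, so every $z\in\widetilde S$ has an infinite ray. Thus $f^-$ is well defined on $\widetilde S$, equivariant, and constant on horizontal leaves. On each $R_j$ it is continuous, being a continuous function of the itinerary.

Regard $(f^+,-1/f^-)$ as a map to $\DD_1$. Pulling back $\omega$ gives each subrectangle of each $R_j$ a signed area, which is additive and $\phi$-invariant. In the coordinates $(f^+,f^-)$, the image of $H_w$ lies in $[0,1]\times g_w(J_i^*)$. This rectangle is congruent to $f^+(V_w)\times J_i^*$, whose area is $O(|f^+(V_w)|)=O(m(H_w))$. So the signed area is an invariant signed measure with bounded density with respect to $m$. By ergodicity it equals $tm$ for a constant $t$.

If $t\neq0$, then $-1/(tf^-)$ is strictly increasing on vertical segments. Hence $(f^+,-1/(tf^-))$ is a $t$-structure inducing $(\rho,\xi)$.

If $t=0$, then $f^-$ is constant. Placing it at $\infty$ makes $\rho$ affine, and $\log|\rho'|$ is then a class in $H^1(M;\RR)$ with value $-\ell_i$ on $\epsilon_i$. A closed surface in $N$ meeting $\Sigma_i$ algebraically $j_i$ times gives the relation $\sum j_i\epsilon_i=0$ in $H_1(M)$, whence $\sum j_i\ell_i=0$. By Poincar\'e duality, $[\ell]=0$.
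\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Proposition~\ref{p:converse} and Theorem~\ref{t:exist} show that $\ell(\cV)\subset\cC\cup\cC_0\cup(-\cC)$. By Proposition~\ref{p:glue}, the point of $\cV$ defined by a structure depends analytically on $(t,\nu)$.

By Proposition~\ref{p:family}(a), the $0$-structures form a connected set with all angles in $\cC_0$. By (b), this set is joined to structures with angles $tc$, for every $c\in\cC$ and $t\in\RR$. So one component of $\cV$ has the full image.

Now let $c\in\cC$ and $t\ne0$. After rescaling $y$, every point of $\ell^{-1}(tc)$ comes from a $t$-structure of class $[c]$. Properness follows from (c). By (d), for small $t$ the map $\ell$ is bijective over a neighborhood of $tc$, with analytic inverse.
\end{proof}

\section{Geometric transitions}\label{s:transition}

We will twice recognize $N$ by the following remark.

\begin{Lemma}\label{l:suspend}
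Let $\Phi$ be an automorphism of a principal $\RR$-bundle over $S$, covering $\phi$. Suppose that in some trivialization $\Phi^n$ translates the fibers by amounts tending uniformly to $+\infty$. Then the quotient by $\Phi$ is homeomorphic to $N$, with the fibers going to flow lines.
\end{Lemma}

\begin{proof}
Write $\Phi(z,s)=(\phi z,s+U(z))$. The function $U$ is cohomologous to its Birkhoff averages, so we may assume $U>0$. The region between the zero section and its image is then a fundamental domain.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:transition}]
By Proposition~\ref{p:family}(d), there are $t$-structures $(f_t,\rho_t)$ with class $[c]$ and angles $tc$, for $t$ near $0$, with $\rho_t$ analytic in $t$. Let $\mathcal B=\RR+\RR\kappa$ with $\kappa^2=q$. Recall from \cite[Section 2]{D2} that $\PGL^+(2,\mathcal B)$ acts by $X\mapsto gXg^*$ on the projectivized Hermitian matrices of positive determinant. This space is hyperbolic, half-pipe or AdS space according as $q<0$, $q=0$ or $q>0$.

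Substitute $t=r^2\kappa$ in the power series for $\rho_t$, and conjugate by $\operatorname{diag}(r,1)$. For small $r>0$ this gives a representation into $\PGL^+(2,\mathcal B)$. Write its matrices and the Hermitian matrices as
$$g=\begin{pmatrix}\alpha_1&r\beta_1\\ r\kappa\beta_2&\alpha_2\end{pmatrix},\qquad
X=\begin{pmatrix}X_1&rw\\ r\bar w&X_2\end{pmatrix},\qquad w=w_1+\kappa w_2.$$
Up to terms of order $r^2$, the action is
$$X_1\mapsto|\alpha_1|^2X_1,\qquad X_2\mapsto|\alpha_2|^2X_2,\qquad
w\mapsto\alpha_1\bar\alpha_2w+\beta_1\bar\alpha_2X_2-\kappa\alpha_1\bar\beta_2X_1.$$
In the coordinates $(X_1,X_2,w_1,w_2)$ we obtain representations $\varrho_{r,q}:\Gamma\to\PGL(4,\RR)$ that extend continuously to $r=0$. They preserve the domains
$$\mathbb X_{r,q}=\{X_1X_2>r^2(w_1^2-qw_2^2)\}\subset\RP^3.$$

At $r=0$ the entries $\alpha_j,\beta_j$ are real and nothing depends on $q$. Use the coordinates
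$$x=w_1/X_2,\qquad y=w_2/X_1,\qquad s=\tfrac12\log(X_1/X_2)$$
on $\mathbb X_{0,q}$. The action is \eqref{e:action} with $t=0$, together with $s\mapsto s+\log|g'|$. This is Sol geometry. The map $(z,s)\mapsto(f_0(z),s)$ on $\widehat S\times\RR$ is $\varrho_{0,q}$-equivariant. The angles of $f_0$ vanish, so the quotient by $\pi_1S^\circ$ is an $\RR$-bundle over $S$. By Lemmas~\ref{l:charts} and~\ref{l:suspend}, the quotient by $\Gamma$ is $N$. This defines the singular Sol structure $\mathscr P_{0,q}$.

Let $M_0$ be the complement of thin open tubes about the $\Sigma_i$. By the Ehresmann--Thurston principle \cite[Section I.1.7]{CEG}, all representations near $\varrho_{0,q}$ are holonomies of nearby projective structures on $M_0$, depending continuously on the representation. Moreover, nearby structures with equal holonomy agree up to a small isotopy, away from a thin collar of the boundary. We obtain structures on $M_0$ with holonomy $\varrho_{r,q}$ for all $q\in[-1,1]$ and all small $r$. A compact fundamental domain still develops into $\mathbb X_{r,q}$, so for $r>0$ these structures have the stated geometry.

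It remains to fill in the tubes. For $p$ over $\Sigma_i$, the point $f_t(p)$ is analytic in $t$ and is fixed by the peripheral group. An analytic conjugation therefore makes that group diagonal. An element $\operatorname{diag}(\alpha,1)$ acts by
$$s\mapsto s+\log|\alpha|,\qquad \hat w\mapsto(\alpha/|\alpha|)\,\hat w,\qquad\text{where }\hat w=w/\sqrt{X_1X_2}.$$
For the meridian, $\alpha=(-1)^{n_i}e^{-r^2\kappa c_i}$. So the meridian fixes the axis $\{w=0\}$ pointwise, and its lift by continuity from $r=0$ turns through $n_i\pi$ and then multiplies $\hat w$ by $e^{-r^2\kappa c_i}$. A longitude translates along the axis.

The quotient of the universal branched cover along the axis by this peripheral group is an open solid torus. Since $\kappa=|q|^{1/2}i$ for $q<0$ and $\kappa=q^{1/2}\tau$ for $q>0$, its core has the stated cone angle or mass. These model tubes vary continuously with $(r,q)$, and at $r=0$ they contain the tubes we removed. Near $\partial M_0$, the two structures are close and have the same holonomy. By the uniqueness statement above they glue, giving $\mathscr P_{r,q}$.
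\end{proof}

If $b_1(N)=1$, then $\cK$ is a ray. Proposition~\ref{p:family}(a) then shows that $f_0$ is the flat structure of $\phi$, up to scale.

\section{AdS structures with tachyons}\label{s:ads}

By Theorem~\ref{t:exist}, for each $c\in\cC$ there are a $1$-structure with angles $c$ and a $(-1)$-structure with angles $-c$. So Theorem~\ref{t:ads} follows from the next proposition.

\begin{Proposition}\label{p:ads}
Let $(f_1,\rho_1)$ be a $1$-structure with angles $c$, and let $(f_2,\rho_2)$ be a $(-1)$-structure with angles $-c$. Then $N$ has an AdS structure with holonomy $(\rho_1,\rho_2)$ and with tachyons of angles $n_i\pi$ and masses $-c_i$ along the $\Sigma_i$.
\end{Proposition}

\begin{proof}
Identify $\AdS^3$ with $\PSL(2,\RR)$, with the metric given by $-\det$. An element $\gamma\in\Gamma$ acts by the isometry $X\mapsto\rho_2(\gamma)X\rho_1(\gamma)^{-1}$. This makes sense because the two determinants have the same sign: both record whether $\gamma$ preserves the orientation of the horizontal leaves.

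Write $f_j=(x_j,y_j)$. To $z\in\widehat S$ assign the spacelike geodesic
$$L(z)=\{X: X(x_1)=1/y_2,\ X(-1/y_1)=x_2\}.$$
This assignment is equivariant. Where $1+x_1y_1>0$ and $1-x_2y_2>0$, an arclength parameterization of $L(z)$ is given, up to a positive scalar, by
\begin{align}
X(z,s)&=\begin{pmatrix}1&x_2\\ y_2&1\end{pmatrix}\begin{pmatrix}0&-e^s\\ e^{-s}&0\end{pmatrix}\begin{pmatrix}1&-x_1\\ y_1&1\end{pmatrix}\notag\\
&=\begin{pmatrix}e^{-s}x_2-e^sy_1&-e^s-e^{-s}x_1x_2\\ e^{-s}-e^sy_1y_2&-e^{-s}x_1-e^sy_2\end{pmatrix}.\label{e:X}
\end{align}
The developing map will be $(z,X)\mapsto X$ on the set of pairs with $X\in L(z)$.

\smallskip
\emph{The underlying manifold.}
Normalize $f_1(p)=f_2(p)=(0,0)$ at some $p\in\widetilde P$. The meridian acts by
$$(x_1,y_1,x_2,y_2)\mapsto\pm(e^{-c_p}x_1,\ e^{c_p}y_1,\ e^{c_p}x_2,\ e^{-c_p}y_2),$$
and it preserves the coordinate $s$. So the set of pairs, modulo $\pi_1S^\circ$, is a principal $\RR$-bundle over the closed surface $S$. Trivialize it over each $R_i$ by \eqref{e:X} and the charts of Lemma~\ref{l:charts}. Along a path $w$, the coordinate $s$ increases by the average of $\log|g_w'|$ for the two structures, up to a bounded error. By Lemmas~\ref{l:charts} and~\ref{l:suspend}, the quotient by $\Gamma$ is $N$.

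\smallskip
\emph{Regular points.}
Suppose $z\ne z'$ lie in one rectangle, and normalize both structures to send $z$ to the origin. Then $L(z)$ consists of antidiagonal matrices. At $z'$, the numbers $x_1,x_2$ have the same sign or both vanish, and so do $y_1,y_2$. Put
$$w_-=X_{11}=e^{-s}x_2-e^sy_1,\qquad w_+=-X_{22}=e^{-s}x_1+e^sy_2.$$
If $w_-=0$, the $x$'s have the sign of the $y$'s. If $w_+=0$, they have the opposite sign. Both cannot happen, since $z'\neq z$. Thus $L(z)\cap L(z')=\emptyset$. By invariance of domain, the developing map is a local homeomorphism over $\widetilde S$.

\smallskip
\emph{Singular points.}
Normalize at $p\in\widetilde P$ again. The functions $(w_-,w_+)$ are normal coordinates to $L(p)$, with normal metric $dw_-\,dw_+$. Number the quadrants at $p$ counterclockwise by $j\in\ZZ$, starting from $\{x,y\ge0\}$. Quadrant $0$ develops into $\{w_+>0\}$, quadrant $1$ into $\{w_-<0\}$, and so on. In general, quadrant $j$ develops into the open range of arguments $(j\pi/2,\ j\pi/2+\pi)$.

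Lift the developing map to the universal branched cover along $L(p)$. Points of non-adjacent quadrants then have different images. Points near $p$ in equal or adjacent quadrants lie in a common rectangle, so they too have different images. Hence the lift is injective near the axis.

The meridian shifts $j$ by $2n_i$, and acts by $(w_-,w_+)\mapsto\pm(e^{c_i}w_-,e^{-c_i}w_+)$. In the coordinate $\frac{1+\tau}2w_++\frac{1-\tau}2w_-$, this is multiplication by $\pm e^{-\tau c_i}$. So the lift descends to a continuous injection from a neighborhood of each point of $\Sigma_i$ into the model tachyon of angle $n_i\pi$ and mass $-c_i$. By invariance of domain it is a chart.
\end{proof}

\section{Torus bundles with several punctures}\label{s:torus}

\subsection{Flexible tachyons}

Let $F$ be a closed hyperbolic surface of genus $g$, with a cyclic chain of simple closed geodesics $\delta_1,\dots,\delta_{2g+2}$ that cuts it into four polygons. We use a classical construction of Birkhoff and Fried \cite{Fr2}; see also \cite{Gh,Ha}. The geodesic flow on $T^1F$ has a Birkhoff section of genus one with $4g+4$ boundary components. Its oriented boundary is, up to one overall sign, the sum of the orbits running over the $\delta_j$ in both directions. When each boundary component is collapsed to a point, the first return map becomes conjugate to a linear Anosov map $\phi$ of a torus $S$. The foliations of $\phi$ are the traces of the weak stable and unstable foliations.

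Let $P$ be the set of collapsed components. Then $N$ is a torus bundle, all $n_i$ equal $2$, and $M$ is the complement of the boundary orbits in $T^1F$. The manifold $M$ is hyperbolic, since its monodromy is pseudo-Anosov on the punctured torus.

\begin{proof}[Proof of Theorems~\ref{t:flex} and~\ref{t:fail}\emph{(b)}]
A point of $\widetilde S$ determines an oriented geodesic in $\widetilde F$, with forward and backward endpoints $f^\pm$ in $\partial\pi_1F$. The map $f^+$ is constant on vertical leaves and strictly monotone along horizontal ones, and the reverse holds for $f^-$. The separatrices at a puncture lie in the weak leaves of its boundary orbit. So $f^\pm$ extend continuously to each rectangle of $\widehat S$, taking a puncture to the two endpoints of that orbit.

Each point $Y$ of the Teichm\"uller space of $F$ identifies $\partial\pi_1F$ with $\RP^1$. For one choice of $t=\pm1$, independent of $Y$, the map $(f^+,-1/(tf^-))$ is then a $t$-structure. Its holonomy $\rho_Y$ is the surjection $\Gamma\to\pi_1F$ followed by the Fuchsian representation of $Y$. Distinct points $Y$ give non-conjugate holonomies.

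The puncture curve $\epsilon_i$ is homotopic in $T^1F$ to a boundary orbit or its inverse, with the same sign for all $i$. So the angles $c_i$ have one sign, and $|c_i|$ is the $Y$-length of the corresponding $\delta_j$. Theorem~\ref{t:exist} shows that $tc_i>0$.

The $2g+2$ lengths define an analytic map on the $(6g-6)$-dimensional Teichm\"uller space. It has constant rank on some open set, so some level set contains a cell of dimension $4g-8$. This cell injects into one fiber of $\ell$, which proves Theorem~\ref{t:fail}(b).

Let $c$ be the value of the angles on this cell. By Theorem~\ref{t:exist} there is a $(-t)$-structure with angles $-c$. Fix it, and pair it with the structure of each $Y$ in the cell, using Proposition~\ref{p:ads}. We get a continuous family of AdS structures on $N$ whose tachyons have angle $2\pi$ and masses $-|c_i|$. One factor of the holonomy is fixed and the other is $\rho_Y$, so no two of the structures are isotopic.
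\end{proof}

The mapping class group of $M$ is finite, so each isometry type occurs only finitely often in this family.

\subsection{A twice-punctured example}

\begin{proof}[Proof of Theorem~\ref{t:fail}\emph{(a)}]
Let $\mathbf a,\mathbf b$ be a basis of $\ZZ^2$, and put $\phi\mathbf a=3\mathbf a+\mathbf b$ and $\phi\mathbf b=2\mathbf a+\mathbf b$. Let $S=\RR^2/\langle2\mathbf a,\mathbf b\rangle$, and let $P$ be the image of $\ZZ^2$. Then $M$ double covers the once-punctured torus bundle with monodromy $R^2L$, and $\cT$ is the lift of the monodromy triangulation.

The six tetrahedra are the parallelograms based at $j\mathbf a$, for $j\in\ZZ/2$, and spanned by $\mathbf a$ together with $\mathbf b$, $\mathbf a+\mathbf b$ or $2\mathbf a+\mathbf b$. Let $A_j$, $B_j$, $C_j$ respectively be the shapes at their diagonals. A shape $z$ at the diagonals puts $(z-1)/z$ on the sides parallel to $\mathbf a$, and $1/(1-z)$ on the other two sides. The sign conditions for $\cV$ are $0<A_j<1$ and $B_j,C_j>1$.

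The edges parallel to $\mathbf a+\mathbf b$ and to $\mathbf a$ give the equations
$$A_jC_{j+1}=(B_0-1)(B_1-1),\qquad
\frac{(1-A_j)^2}{A_j}\cdot\frac{(C_j-1)^2}{C_j}=\frac{B_0B_1}{(B_0-1)(B_1-1)}.$$
The edges parallel to $2\mathbf a+\mathbf b$ give $B_0B_1=(1-A_0)(1-A_1)(C_0-1)(C_1-1)$, which follows from these and the sign conditions.

Put $A_j=e^{-2\alpha_j}$ and $(B_0-1)(B_1-1)=e^{2\sigma}$. The first equations say that $C_j=e^{2(\alpha_{j+1}+\sigma)}$. The second pair becomes
$$16\sinh^2\alpha_0\,\sinh^2(\alpha_1+\sigma)=B_0B_1e^{-2\sigma},\qquad \sinh\sigma\,\sinh(\alpha_0-\alpha_1)=0.$$
The first of these determines $\alpha_0$ as a decreasing function of $\alpha_1$, for fixed $B_0,B_1$. It defines a smooth three-manifold, in which $\cV$ is the union of the surfaces $\{\sigma=0\}$ and $\{\alpha_0=\alpha_1\}$. They cross transversely at $B_0=B_1=2$, $\sinh^2\alpha_0=\sinh^2\alpha_1=1/2$. So $\cV$ is singular.

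Finally, take a point with $B_0=B_1=2$, $\sinh\alpha_0\sinh\alpha_1=1/2$ and $\alpha_0\ne\alpha_1$. The same calculation applies to nearby complex or pseudo-complex solutions, and it shows that they satisfy $(B_0-1)(B_1-1)=1$. Hence $B_0$ and $B_1$ cannot both have positive imaginary part.
\end{proof}

\end{document}
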